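\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\med}{\mathrm{Med}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\begin{document}
\begin{center}\Large\bf The Hodges--Lehmann change-point test\\ under optimal dependence conditions\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: We find the null limit of the Hodges--Lehmann change-point statistic for every marginal distribution, assuming only that the strong mixing coefficients and the approximating constants are summable. The limit is nondegenerate only if the density is square integrable. The proof rests on a transfer principle that also covers long range dependence. For general two-sample U-quantile processes we prove a functional central limit theorem under summable absolute regularity coefficients, with no continuity condition on the kernel. If the coefficients are $O(j^{-\beta})$ for some $\beta>1$, the uniform Bahadur remainder is $O_P(n^{-3/4+1/(4\beta)})$. Counterexamples show that the summability conditions and this rate cannot be improved.\\[3mm]
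Key words: Bahadur representation; Change-point tests; Hodges--Lehmann estimator; Mixing; Two-sample U-quantiles; Wasserstein distance.
\end{quote}

\section{Introduction}

A test for a level shift in a time series should keep its size under serial dependence, and it should tolerate outliers. To this end Dehling, Fried \& Wendler (2020) introduced the statistic
\[
M_n=n^{1/2}\max_{1\le k<n}\frac kn\Big(1-\frac kn\Big)|\hat\Delta_k|,\qquad
\hat\Delta_k=\med\{X_j-X_i:1\le i\le k<j\le n\}.
\]
Under the null hypothesis $(X_i:i\in\Z)$ is strictly stationary, with marginal distribution function $F$. They showed that $M_n$ then converges to a multiple of the supremum of a Brownian bridge, under two conditions. The data must be near epoch dependent on an absolutely regular process, with mixing coefficients $\beta_j=O(j^{-8})$ and approximating constants $a_j=O(j^{-12})$. Moreover, $F$ must have a density $f$ for which $\int f(y)f(x+y)\,dy$ is H\"older continuous of order $1/2$. Their result is derived from a limit theorem for two-sample U-quantile processes. That theorem requires $\beta_j=O(j^{-\beta})$ and $a_j=O(j^{-\beta-3})$ for some $\beta>3$, together with a Lipschitz condition on the kernel, and it rests on a Bahadur representation with remainder $O_P(n^{-5/9})$.

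We know of no later improvement of these results. The closest work is by Dehling, Giraudo \& Sharipov (2021), who treat the two-sample empirical U-process. They assume uniformly bounded conditional densities, $\sum j\beta_j<\infty$, and $\sum j^r\alpha_j<\infty$ for some $r>2$, where $\alpha_j$ are the strong mixing coefficients. A fixed split was studied by Dehling \& Fried (2012), and one-sample U-quantiles by Wendler (2011) and Vogel \& Wendler (2017). For one-sample U-statistics with possibly unbounded kernels, the functional limit theorems proved or discussed by Giraudo (2026) assume $\sum j\beta_j<\infty$ or $j^2\beta_j\to0$.

Our first result determines what $M_n$ actually needs. Put $u_0=\int f^2\in(0,\infty]$ if $F$ has a density $f$, put $u_0=\infty$ otherwise, and let $1/\infty=0$. Any version of the median may be used. The dependence coefficients are defined in Section 2.1.

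\begin{theorem}\label{th:HL}
Let $\{(X_i,Z_i):i\in\Z\}$ be stationary. Suppose that $(Z_i)$ has strong mixing coefficients $\alpha_j$, that $\{F(X_i)\}$ is near epoch dependent on $(Z_i)$ with approximating constants $\gamma_j$, and that
\[
\sum_{j\ge1}\alpha_j<\infty,\qquad\sum_{j\ge1}\gamma_j<\infty.
\]
Then, whatever the distribution $F$,
\[
M_n\longrightarrow\frac{\sigma}{u_0}\sup_{0\le\lambda\le1}|W^{(0)}(\lambda)|
\]
in distribution, where $W^{(0)}$ is a standard Brownian bridge and $\sigma^2=\sum_{i\in\Z}\Cov\{F(X_0),F(X_i)\}$.
\end{theorem}

These are the conditions of Ibragimov's (1962) central limit theorem for the single bounded sequence $F(X_i)$. If the data are themselves strongly mixing, only $\sum\alpha_j<\infty$ remains. Neither summability condition can be replaced by any nonsummable monotone rate; see Theorem \ref{th:sharp}. When $\sigma>0$, the limit is nondegenerate if and only if $F$ has a square integrable density. In that case $|F(x)-F(y)|\le(u_0|x-y|)^{1/2}$, so that one may take $\gamma_j=2(u_0a_j)^{1/2}$. Thus Theorem \ref{th:HL} contains the theorem of Dehling, Fried \& Wendler, with the exponents $8$ and $12$ replaced by $1+\varepsilon$ and $2+\varepsilon$ and without the H\"older condition.

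Their studentized test is valid in the same generality. Let $F_n$ be the empirical distribution function, let $X_i^{(k)}=X_i-\hat\Delta_k1\{i>k\}$, and let $K$ be a symmetric Lipschitz function with compact support and integral one. Their estimators are
\begin{align*}
\hat\sigma_n&=\frac{\{\pi/(2l)\}^{1/2}}{n-l+1}\sum_{i=0}^{n-l}\Big|\sum_{j=i+1}^{i+l}\{F_n(X_j)-\tfrac12\}\Big|,\\
\hat u_k&=\frac{2}{n(n-1)b}\sum_{i<j}K\Big(\frac{X_i^{(k)}-X_j^{(k)}}b\Big).
\end{align*}

\begin{corollary}\label{cor}
In Theorem \ref{th:HL}, let $\sigma>0$ and $u_0<\infty$. If $l\to\infty$, $l=o(n)$, $b\to0$ and $nb^2\to\infty$, then
\[
\frac{n^{1/2}}{\hat\sigma_n}\max_{1\le k<n}\hat u_k\frac kn\Big(1-\frac kn\Big)|\hat\Delta_k|\longrightarrow\sup_{0\le\lambda\le1}|W^{(0)}(\lambda)|\quad\text{in distribution.}
\]
\end{corollary}

The earlier bandwidth condition was $nb^4\to\infty$. Section 2 contains the transfer principle behind Theorem \ref{th:HL} and the results for general kernels. Section 3 shows that the conditions are sharp. All proofs are in the appendices.

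\section{Main Mathematical Results}
\subsection{Near epoch dependent processes}

\begin{definition}
For a stationary process $(Z_i)$ let $\G_k^l=\sigma(Z_k,\dots,Z_l)$, and put
\[
\alpha_j=\sup_{A\in\G_{-\infty}^0,\,B\in\G_j^\infty}|P(A\cap B)-P(A)P(B)|,\qquad
\beta_j=E\sup_{B\in\G_j^\infty}|P(B\mid\G_{-\infty}^0)-P(B)|.
\]
A real sequence $(\xi_i)$, jointly stationary with $(Z_i)$, is near epoch dependent on $(Z_i)$ with approximating constants $c_j\to0$ if $E|\xi_0-E(\xi_0\mid\G_{-j}^j)|\le c_j$.
\end{definition}

We have $\alpha_j\le\beta_j$. We write $a_j$ for approximating constants of $X_i$, and $\gamma_j$ for those of $V_i=F(X_i)$. The latter involve no moment assumption.

\subsection{A transfer principle}

For continuous $F$, we regard $S_k(x)=\sum_{i\le k}(1\{V_i\le x\}-x)$ as an element of $L^1=L^1[0,1]$. The next theorem has no mixing assumption.

\begin{theorem}\label{th:transfer}
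Let $(X_i)$ be stationary with continuous $F$. Suppose that, for some $d_n=o(n)$, the process $d_n^{-1}S_{\lfloor n\lambda\rfloor}$ converges in distribution in $D([0,1],L^1)$ to a process with continuous paths. Then
\[
\max_{1\le k<n}\Big|\frac{k(n-k)}n\hat\Delta_k-\frac1{u_0}\Big(\frac kn\sum_{i=1}^nV_i-\sum_{i=1}^kV_i\Big)\Big|=o_P(d_n).
\]
\end{theorem}

Convergence in $L^1$ is much easier to obtain than uniform convergence; see Dedecker \& Merlev\`ede (2017). A delta method in $L^1$ has been used for ordinary quantile processes by Beare \& Kaji (2025).

\begin{remark}
Theorem \ref{th:transfer} applies under long range dependence, which Dehling, Fried \& Wendler exclude. Let $X_i=G(\xi_i)$ have a continuous distribution, where $(\xi_i)$ is stationary standard Gaussian with covariances regularly varying of index $-D$. Put $J_m(x)=E[1\{X_0\le x\}H_m(\xi_0)]$, with $H_m$ the Hermite polynomials. Let $m\ge1$ be the first index with $J_m\not\equiv0$, and assume $0<mD<1$. With $d_n^2=\mathrm{Var}\sum_{i\le n}H_m(\xi_i)$, Dehling \& Taqqu (1989) prove that $d_n^{-1}\sum_{i\le n\lambda}[1\{X_i\le x\}-F(x)]$ converges in distribution, in the uniform norm, to $J_m(x)\mathcal Z_m(\lambda)/m!$, where $\mathcal Z_m$ is the standard Hermite process. Hence
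\[
\frac{n^{1/2}}{d_n}M_n\longrightarrow\frac{|\int J_m\,dF|}{m!\,u_0}\sup_{0\le\lambda\le1}|\mathcal Z_m(\lambda)-\lambda\mathcal Z_m(1)|.
\]
\end{remark}

\subsection{Two-sample empirical U-quantile process}

Now let the $X_i$ take values in a Polish space, and let $h(x,y,t)\in[0,1]$ be measurable and nondecreasing in $t\in\R$.

\begin{definition}
For $0<p<1$ and $1\le k<n$, put
\[
U_k(t)=\frac1{k(n-k)}\sum_{i=1}^k\sum_{j=k+1}^nh(X_i,X_j,t),\qquad Q_k=\inf\{t:U_k(t)\ge p\}.
\]
With $X,Y$ independent copies of $X_0$, put $U(t)=Eh(X,Y,t)$ and
\[
h_1(x,t)=Eh(x,Y,t)-U(t),\qquad h_2(y,t)=Eh(X,y,t)-U(t).
\]
\end{definition}

\begin{assumption}\label{ass}
(A1) There is a point $t_p$ with $U(t_p)=p$ at which $U$ has a derivative $u>0$.

(A2) The process $\{(X_i,Z_i)\}$ is stationary and $(Z_i)$ has coefficients $\beta_j$. For each $q\ge1$ there are variables $X_i^q=\varphi_q(Z_{i-q},\dots,Z_{i+q})$, each distributed as $X_0$, such that
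\begin{align*}
E|h(X_i,X_j,t)-h(X_i^q,X_j^q,t)|&\le\delta_q\qquad(j-i\ge3q),\\
E|h_l(X_0,t)-h_l(X_0^q,t)|&\le\delta_q\qquad(l=1,2),
\end{align*}
for all $t$ in a fixed neighbourhood $\mathcal N$ of $t_p$. Here $(\delta_q)$ is nonincreasing.

(A3) For each fixed $k$, both $Q_k$ and $Q_{n-k}$ are $O_P(1)$ as $n\to\infty$.
\end{assumption}

\begin{remark}\label{rem:ass}
(i) For absolutely regular data, (A2) holds for every kernel, with $Z_i=X_i^q=X_i$ and $\delta_q=0$.

(ii) Dehling, Fried \& Wendler take real $X_i$ and assume that
\[
E[|h(X,Y,t)-h(X',Y,t)|1\{|X-X'|\le\varepsilon\}]\le L\varepsilon\qquad(t\in\mathcal N,\ \varepsilon>0),
\]
and likewise in the second argument, whenever $(X,Y)$ has the product law or the law of some $(X_1,X_k)$, and $X'$ is distributed as $X_0$. If $a_q$ is nonincreasing, this implies (A2) with $\delta_q=O(a_q^{1/2}+\beta_q)$; see Appendix 2.

(iii) For $h=1\{g(x,y)\le t\}$, Markov's inequality gives (A3) as soon as the family $\{g(X_0,X_j):j\ge1\}$ is tight. This is the case if the data are absolutely regular, or if $g$ is bounded on compact sets. The earlier paper does not state (A3), but some such condition is needed there as well: for independent standard normal data, $h=1\{x\le0\}\Phi(t)$ and $p=1/4$, we have $Q_1=\infty$ with probability $1/2$. Without (A3), our proofs give the results below on the range $k_n\le k\le n-k_n$, for any $k_n\to\infty$.
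\end{remark}

Set $Q_0=Q_n=t_p$, and define the uniform Bahadur remainder
\[
R_n=\max_{1\le k<n}\frac{k(n-k)}{n^2}\Big|Q_k-t_p+\frac{U_k(t_p)-p}u\Big|.
\]

\begin{theorem}\label{th:fclt}
Let Assumption \ref{ass} hold with $\sum_j(\beta_j+\delta_j)<\infty$. Then $R_n=o_P(n^{-1/2})$, and
\[
n^{1/2}\lambda(1-\lambda)(Q_{\lfloor n\lambda\rfloor}-t_p)\longrightarrow(1-\lambda)W_1(\lambda)+\lambda\{W_2(1)-W_2(\lambda)\}
\]
in distribution in $D[0,1]$. Here $(W_1,W_2)$ is a Brownian motion with
\[
\Cov\{W_l(1),W_{l'}(1)\}=u^{-2}\sum_{j\in\Z}E\{h_l(X_0,t_p)h_{l'}(X_j,t_p)\}.
\]
\end{theorem}

\begin{theorem}\label{th:bahadur}
Let Assumption \ref{ass} hold, and let $U(t)-p-u(t-t_p)=O(|t-t_p|^{3/2})$ as $t\to t_p$. If $\beta_j=O(j^{-\beta})$ and $\delta_j=O(j^{-\max(\beta,2)})$ for some $\beta>1$, then
\[
R_n=O_P\big(n^{-3/4+1/(4\beta)}\big).
\]
\end{theorem}

Under the dependence and kernel conditions of Dehling, Fried \& Wendler, Theorem \ref{th:bahadur} applies with some exponent above $3$. It gives $o_P(n^{-2/3})$ in place of $O_P(n^{-5/9})$. The exponent $3/4-1/(4\beta)$ appears in Wendler (2011), in almost sure bounds with logarithmic factors under strong mixing, for sample quantiles with $\beta\ge3$ and one-sample U-quantiles with $\beta\ge13/4$. We do not know whether $\delta_j=O(j^{-\beta})$ suffices when $1<\beta<2$. This question does not arise for absolutely regular data.

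\section{Sharpness of the Conditions}

\begin{theorem}\label{th:sharp}
(i) Let $c_j>0$ be nonincreasing with $\sum c_j=\infty$. There is a stationary process with uniform marginal distribution for which $M_n\to\infty$ in probability, although its own coefficients satisfy $\beta_j\le c_j$ and it is near epoch dependent on an independent sequence with $\gamma_j\le c_j$.

(ii) For each $\beta>1$ there is a stationary process with uniform marginal distribution and $\beta_j=O(j^{-\beta})$ such that, for $h=1\{x\le t\}$ and $p=1/2$, the remainder $R_n$ is not $o_P(n^{-3/4+1/(4\beta)})$.

(iii) There are a stationary process with $\alpha_j\le2^{-j}$ and a kernel satisfying (A1) and (A3) such that $Q_{\lfloor n/2\rfloor}\to t_p+1$ in probability.

(iv) There is a stationary ergodic process with uniform marginal distribution such that $\{F(X_i)\}$ satisfies Donsker's invariance principle with $\sigma>0$, but $M_n\to0$ in probability along a subsequence.
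\end{theorem}

By (i), the summability conditions in Theorems \ref{th:HL} and \ref{th:fclt} are optimal. By (ii), so is the rate in Theorem \ref{th:bahadur}, for every $\beta>1$. Part (iii) shows that strong mixing, which suffices for $M_n$, does not suffice for arbitrary kernels. Part (iv) shows that an invariance principle for $\sum V_i$ alone is not enough in Theorem \ref{th:transfer}. Processes with long constant stretches are a classical source of such examples; compare Doukhan, Massart \& Rio (1994). The idea of altering a kernel on a null set, used in (iii), appears in Aaronson et al.\ (1996).

\appendix
\section*{Appendix 1: auxiliary results}

Constants $C$ may change from line to line. The first lemma uses Gordin's (1969) martingale approximation. For adapted sequences, closely related results are in Dedecker \& Merlev\`ede (2017).

\begin{lemma}\label{lem:ip}
Let $\mu$ be a probability measure on $[0,1]$, with norms $\|\cdot\|_1,\|\cdot\|_2$ and scalar product $\langle\cdot,\cdot\rangle$. Let $(Y_i,Z_i)$ be stationary, where the $Y_i$ are random functions with $|Y_i(x)|\le1$ and $EY_i(x)=0$. Let $e_j$ be the infimum of $E\|Y_0-Y\|_1$ over $\G_{-j}^j$-measurable random functions with $|Y|\le1$. If $\sum(\alpha_j+e_j)<\infty$, then $n^{-1/2}\sum_{i\le n\lambda}Y_i$ converges in distribution in $D\{[0,1],L^1(\mu)\}$ to a Brownian motion $B$. For bounded $\varphi$,
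\[
\mathrm{Var}\langle B(1),\varphi\rangle=\sum_{j\in\Z}E\{\langle Y_0,\varphi\rangle\langle Y_j,\varphi\rangle\}.
\]
\end{lemma}

\begin{proof}
Write $E_i=E(\cdot\mid\G_{-\infty}^i)$ and $\Pi_i=E_i-E_{i-1}$. We have $E\|Y_0-E_jY_0\|_1\le2e_j$ and $E\|E_{-2j}Y_0\|_1\le2e_j+4\alpha_j$. Hence there is a nonincreasing summable sequence $\tau_j\ge E\|Y_0-E_jY_0\|_1+E\|E_{-j}Y_0\|_1$, and $j\tau_j\to0$. Put
\[
Y_i^q=E_{i+q}Y_i-E_{i-q}Y_i,\qquad D_i^q=\Pi_i\sum_{l=-q}^{q-1}Y_{i+l}.
\]
Both $\sum_{i\le k}Y_i^q$ and $\sum_{i\le k}D_i^q$ are sums of terms $\Pi_mY_i$. For each $i$ the index $m$ runs over an interval, so the sum over $m$ telescopes and is bounded by $2$. The two intervals agree unless $i$ is within distance $q$ of $0$ or $k$. The two sums therefore differ by at most $Cq$, and
\begin{equation}\label{eq:mart}
E\max_{k\le n}\Big\|\sum_{i\le k}(Y_i-D_i^q)\Big\|_1\le n\tau_q+Cq.
\end{equation}

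For $r<q$ we have $D_0^q-D_0^r=\Pi_0\sum_{l=r}^{q-1}Y_l+\Pi_0\sum_{l=r+1}^qY_{-l}$. By orthogonality and stationarity, each of these two terms has second moment
\[
E\|A\|_2^2-E\|A'\|_2^2=E\langle A-A',A+A'\rangle,\qquad A=\sum_{l=r}^{q-1}T_l,\quad A'=\sum_{l=r+1}^qT_l,
\]
where $T_l=E_0Y_l$ for the first term and $T_l=Y_{-l}-E_0Y_{-l}$ for the second. Since $|A-A'|\le4$, this is at most $8\sum_{l\ge r}\tau_l$. Thus $D_i^q$ converges in mean square, in $L^2(\mu)$, to a stationary ergodic martingale difference $D_i$.

Choose $q\to\infty$ with $q=o(n^{1/2})$ and $n\tau_q=o(n^{1/2})$. By (\ref{eq:mart}) and Doob's inequality, $\max_k\|\sum_{i\le k}(Y_i-D_i)\|_1=o_P(n^{1/2})$. The invariance principle for stationary ergodic martingale differences (Billingsley, 1968, Theorem 23.1) applies to finite-dimensional projections of $D_i$. Doob's inequality extends it to $L^2(\mu)$.

Finally, let $y_i=\langle Y_i,\varphi\rangle$ and $y_i^q=\langle Y_i^q,\varphi\rangle$. Then $|Ey_0y_j|\le C\tau_{\lfloor|j|/2\rfloor}$, and $E\langle D_0^q,\varphi\rangle^2$ is the long run variance of $(y_i^q)$. The latter equals $\sum_{|j|<2q}Ey_0^qy_j^q=\sum_{|j|<2q}Ey_0y_j+O(q\tau_q)$. Let $q\to\infty$.
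\end{proof}

For laws $\mu,\nu$ on $\R$, let $\|\mu-\nu\|_1$ be the $L^1$ distance of their distribution functions. It equals the minimum of $E|\xi-\eta|$ over $\xi\sim\mu$, $\eta\sim\nu$. For independent $\xi\sim\mu$ and $\eta\sim\nu$, put $w^-(\mu,\nu)=P(\eta<\xi)$ and $w^+(\mu,\nu)=P(\eta\le\xi)$.

\begin{lemma}\label{lem:lip}
If $\mu_0$ and $\nu_0$ have densities bounded by $D$, then for all $\mu,\nu$,
\[
|w^\pm(\mu,\nu)-w^\pm(\mu_0,\nu_0)|\le4D(\|\mu-\mu_0\|_1+\|\nu-\nu_0\|_1).
\]
\end{lemma}

\begin{proof}
Take independent optimal couplings $(\xi,\xi_0)$ and $(\eta,\eta_0)$. Unless $\xi-\eta$ and $\xi_0-\eta_0$ have the same strict sign, we have $|\xi_0-\eta_0|\le2|\xi-\xi_0|$ or $|\xi_0-\eta_0|\le2|\eta-\eta_0|$. Given $(\xi,\xi_0)$, the first event has probability at most $4D|\xi-\xi_0|$. The second is treated in the same way.
\end{proof}

Let $F$ be continuous and put $f_t(x)=\{F(x+t)-F(x)\}/t$. By de la Vall\'ee Poussin's theorem (Saks, 1937, Chapter IV), $F'(x)=\lim_{t\to0}f_t(x)$ exists in $(0,\infty]$ for $F$-almost all $x$, and it is infinite almost everywhere with respect to the singular part of $F$. Hence $EF'(X_0)=u_0$. We shall also use
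\begin{equation}\label{eq:sand}
1\{V_j<F(X_i+t)\}\le1\{X_j-X_i\le t\}\le1\{V_j\le F(X_i+t)\}.
\end{equation}
For $I,J\subset\{1,\dots,n\}$, let $U_{IJ}(t)$ be the proportion of pairs $(i,j)\in I\times J$ with $X_j-X_i\le t$. Let $G_I$ be the empirical distribution function of $(V_i:i\in I)$.

\begin{lemma}\label{lem:exp}
Let $(X_i)$ be stationary with continuous $F$, and let $\varepsilon=\varepsilon_n\to0$. Let $\mathcal I_n$ be a family of subsets of $\{1,\dots,n\}$, each with at least $\delta n$ elements, and put $g_I(x)=\{G_I(x)-x\}/\varepsilon$. Suppose that for each $\eta>0$ there is a compact $\mathcal K\subset L^1$ with
\[
\limsup_nP\Big\{\max_{I\in\mathcal I_n}\mathrm{dist}(g_I,\mathcal K)>\eta\Big\}\le\eta.
\]
If $u_0<\infty$, then for each $s\ne0$, uniformly in $I,J\in\mathcal I_n$,
\[
\{U_{IJ}(s\varepsilon)-\tfrac12\}/\varepsilon=su_0+\int_0^1(g_J-g_I)+o_P(1).
\]
If $u_0=\infty$, the left side tends uniformly in probability to $+\infty$ for $s>0$ and to $-\infty$ for $s<0$.
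\end{lemma}

\begin{proof}
Let $M=\infty$ if $u_0<\infty$, and let $M$ be a large constant otherwise. Put $t=s\varepsilon$ and $\phi=\min(F'\circ F^{-1},M)$. Then
\begin{equation}\label{eq:ft}
E|\min\{f_t(X_0),M\}-\phi(V_0)|\to0.
\end{equation}
For finite $M$ this is bounded convergence. For $M=\infty$ it follows from $f_t\to f$ in $L^2(\R)$ and the Cauchy--Schwarz inequality.

Let $\mu$ be the empirical law of $V_i+t\min\{f_t(X_i),M\}$, $i\in I$, and let $\nu=G_J$. By (\ref{eq:sand}), $U_{IJ}(t)\ge w^-(\mu,\nu)$ if $t>0$, and $U_{IJ}(t)\le w^+(\mu,\nu)$ if $t<0$. For $M=\infty$ both inequalities hold for all $t$. As $\int\phi\uparrow u_0$ when $M\uparrow\infty$, it suffices to prove that, uniformly,
\begin{equation}\label{eq:w}
w^\pm(\mu,\nu)=\tfrac12+t\int\phi+\varepsilon\int(g_J-g_I)+o_P(\varepsilon).
\end{equation}

Fix $\eta\in(0,1)$. For large $n$, with probability at least $1-2\eta$, all $g_I$ lie within distance $2\eta$ of a fixed finite set of smooth functions with compact support in $(0,1)$. Let $a$ and $b$ in this set approximate $g_I$ and $g_J$. Let $\phi_0$ be smooth, with compact support in $(0,1)$ and $\|\phi-\phi_0\|_1<\eta$. For large $n$, the functions $x+\varepsilon a(x)$ and $x+\varepsilon b(x)$ are distribution functions of laws $\mu_0$ and $\nu_0$ on $[0,1]$. Also, $\psi(x)=x+t\phi_0(x)$ is an increasing $2$-Lipschitz bijection of $[0,1]$, and $\nu_0$ and the image law $\psi\mu_0$ have densities bounded by $2$. We have $\|\nu-\nu_0\|_1\le2\eta\varepsilon$ and
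\[
\|\mu-\psi\mu_0\|_1\le4\eta\varepsilon+\frac{|t|}{\delta n}\sum_{i=1}^n|\min\{f_t(X_i),M\}-\phi_0(V_i)|.
\]
The last sum does not depend on $I$. By (\ref{eq:ft}) and Markov's inequality, it is at most $n\eta^{1/2}$ with probability at least $1-\eta^{1/2}$ for large $n$. Moreover,
\[
w^\pm(\psi\mu_0,\nu_0)=\int_0^1(\psi+\varepsilon\,b\circ\psi)(1+\varepsilon a')=\tfrac12+t\int\phi_0+\varepsilon\int(b-a)+O(\varepsilon^2).
\]
Apply Lemma \ref{lem:lip} and let $\eta\to0$ to obtain (\ref{eq:w}).
\end{proof}

\begin{lemma}\label{lem:edge}
For every stationary process, $\max_k|\hat\Delta_k|=O_P(1)$. If $F$ is continuous, then $\max_k|\hat\Delta_k|/\Gamma_k=O_P(1)$, where $\Gamma_k=\|S_k\|_1/k+\|S_n-S_k\|_1/(n-k)$.
\end{lemma}

\begin{proof}
Suppose $P(X_0\notin A)\le\eta$. Apply the maximal ergodic inequality forwards from time $1$ and backwards from time $n$. With probability at least $1-32\eta$, each of the samples $X_1,\dots,X_k$ and $X_{k+1},\dots,X_n$, for all $k$, has at most a fraction $1/16$ of its points outside $A$. Taking $A\subset[-R,R]$ gives $|\hat\Delta_k|\le2R$ on this event.

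For continuous $F$ we can also arrange, for some small $c\le1/2$, that $f_t\ge c$ on $A$ whenever $0<|t|\le c$. Let $0<t\le c$. Then $F(X_i+t)\ge V_i+ct1\{X_i\in A\}$. The empirical law of the right side, over $i\le k$, is within distance $\|S_k\|_1/k+ct/16$ of the uniform law on $[ct,1+ct]$. With $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$, (\ref{eq:sand}) and Lemma \ref{lem:lip} give
\[
U_{IJ}(t)\ge\tfrac12+ct-\tfrac12(ct)^2-\tfrac14ct-4\Gamma_k\ge\tfrac12+\tfrac12ct-4\Gamma_k.
\]
In the same way $U_{IJ}(-t)\le\frac12-\frac12ct+4\Gamma_k$. Hence $|\hat\Delta_k|\le8\Gamma_k/c$ if $\Gamma_k<c^2/8$. Otherwise $|\hat\Delta_k|\le2R\le16R\Gamma_k/c^2$.
\end{proof}

The remaining two lemmas concern general kernels. They combine standard tools for U-processes with blocking and coupling, an approach used for one-sample U-processes by Arcones \& Yu (1994).

\begin{lemma}\label{lem:mon}
Let $\Xi_1,\dots,\Xi_N$ be independent and identically distributed, and let $\T\subset\R$ be finite. The following bounds hold with an absolute constant $C$.

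(i) If $\zeta(x,t)$ is monotone in $t$ and $0\le\zeta(x,t)\le\bar\zeta(x)$, then
\[
E\max_{\kappa\le N}\max_{t\in\T}\Big|\sum_{r\le\kappa}\{\zeta(\Xi_r,t)-E\zeta(\Xi_r,t)\}\Big|\le C\{NE\bar\zeta(\Xi_1)^2\}^{1/2}.
\]

(ii) If $H(x,y,t)\in[0,1]$ is nondecreasing in $t$, and $H^\circ$ is the degenerate part of its Hoeffding decomposition, then
\[
E\max_{\kappa\le N}\max_{t\in\T}\Big|\sum_{r\le\kappa<r'}H^\circ(\Xi_r,\Xi_{r'},t)\Big|\le CN.
\]
\end{lemma}

\begin{proof}
Let $\epsilon_r,\epsilon'_r$ be independent random signs. Let $\Psi(t)$ be either $\sum\epsilon_rc_r(t)$ or $\sum\epsilon_r\epsilon'_{r'}c_{rr'}(t)$, with nonnegative nondecreasing coefficients, and let $a(t)$ be the sum of the squared coefficients. For $s<t$ the squared increments of the coefficients sum to at most $a(t)-a(s)$. Khinchine's inequality, applied once or twice, gives
\[
E\{\Psi(t)-\Psi(s)\}^4\le9\{a(t)-a(s)\}^2,\qquad E\Psi(t)^4\le9a(t)^2.
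\]
By Theorem 12.2 of Billingsley (1968), these bounds imply $P(\max_\T|\Psi|>x)\le Cx^{-4}\max_\T a^2$. Thus
\begin{equation}\label{eq:chain}
E\max_\T|\Psi|\le C\max_\T a^{1/2}.
\end{equation}
For (i), symmetrize, remove the maximum over $\kappa$ by L\'evy's inequality, and apply (\ref{eq:chain}) given the $\Xi_r$.

For (ii) we use the decoupling inequality (de la Pe\~na \& Gin\'e, 1999, Theorem 3.1.1). For arbitrary integrable Banach space valued kernels $g_{rr'}$ and an independent copy $(\Xi'_r)$, it states that
\[
E\Big\|\sum_{r\ne r'}g_{rr'}(\Xi_r,\Xi_{r'})\Big\|\le CE\Big\|\sum_{r\ne r'}g_{rr'}(\Xi_r,\Xi'_{r'})\Big\|.
\]
Apply it with the maximum norm over $(\kappa,t)$, and symmetrize in each of the two sequences. The expectation in (ii) is then at most
\[
CE\max_{\kappa,\kappa',t}\Big|\sum_{r\le\kappa}\sum_{r'>\kappa'}\epsilon_r\epsilon'_{r'}H(\Xi_r,\Xi'_{r'},t)\Big|.
\]
Two applications of L\'evy's inequality remove the maxima over $\kappa$ and $\kappa'$, and (\ref{eq:chain}) gives the bound $CN$.
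\end{proof}

From now on we take $t_p=0$ without loss of generality, and write
\begin{gather*}
A_k(t)=k(n-k)\{U_k(t)-U(t)\},\qquad\bar k=\min(k,n-k),\\
\theta_j=\beta_j+\delta_j,\qquad v(x)=x+\sum_{j\ge1}\min(x,\theta_j).
\end{gather*}
If $\sum\theta_j<\infty$, then $j\theta_j\to0$, and $v$ is concave and increasing with $v(0+)=0$.

\begin{lemma}\label{lem:block}
Assume (A2) and $\sum\theta_j<\infty$. Let $1\le q\le n$, and let $\T\subset\mathcal N$ be a finite set containing $0$. On an enlarged probability space there are random variables $L_k(t)$, $G_k$ and $e_k(t)$ with
\[
|A_k(t)-L_k(t)|\le G_k+e_k(t)\qquad(1\le k<n,\ t\in\T),
\]
such that, for $q\le m\le n$ and $t\in\T$,
\begin{gather}
E\max_{\bar k\le m}G_k\le Cn(q+m\beta_q),\qquad E\max_{\bar k\le m}e_k(t)\le Cnm\delta_q,\label{eq:a}\\
E\max_{\bar k\le m}|L_k(t)|\le Cnm^{1/2}.\label{eq:b}
\end{gather}
If $[-w,w]\subset\mathcal N$ and $x=U(w)-U(-w)$, then also
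\begin{equation}\label{eq:c}
E\max_{\bar k\le m}\max_{t\in\T,\,|t|\le w}|L_k(t)-L_k(0)|\le Cn\{mv(x)+mqx^2\}^{1/2}.
\end{equation}
The constants do not depend on $n,q,m,t,w$ or $\T$.
\end{lemma}

\begin{proof}
Let $e_k(t)$ be the sum of $|h(X_i,X_j,t)-h(X_i^q,X_j^q,t)|$ over $i\le k<j\le n$ with $j-i\ge3q$. At most $2nm$ pairs occur as $k$ ranges over $\bar k\le m$, which gives the second bound in (\ref{eq:a}). Up to an error $e_k(t)+Cq^2$, we may replace $X_i$ by $X_i^q$ in $A_k(t)$.

Cut $\Z$ into blocks of length $3q$ and colour them cyclically with three colours. Split the pairs $(i,j)$ into nine classes according to their colours $(c,c')$. For a given class, delete all blocks of one colour different from $c$ and $c'$. What remains consists of intervals of length $6q$ separated by gaps of length $3q$. Let $B_1,\dots,B_N$ be the intervals contained in $\{1,\dots,n\}$, and let $\kappa$ be the number of them contained in $\{1,\dots,k\}$. Up to $Cnq$ pairs, the pairs $i\le k<j$ of this class are those of colours $(c,c')$ with $i\in B_r$, $j\in B_{r'}$ and $r\le\kappa<r'$.

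The vectors $(X_i^q:i\in B_r)$ depend on stretches of $(Z_i)$ that are at least $q$ apart. By Berbee's (1979) coupling lemma there are independent copies $\Xi_r=(X_i^*:i\in B_r)$ of these vectors, each differing from its original with probability at most $\beta_q$. The expected number of pairs affected by this replacement, over all $k$ with $\bar k\le m$, is at most $Cnm\beta_q$.

After the replacement, the class contributes $\sum_{r\le\kappa<r'}\{H(\Xi_r,\Xi_{r'},t)-9q^2U(t)\}$, where $H$ is a sum of $9q^2$ values of $h$. By Lemma \ref{lem:mon}(ii), the degenerate part has an expected maximum over $\kappa$ and $t$ of at most $CNq^2\le Cnq$. Let $G_k$ collect this maximum and the errors above other than $e_k(t)$, over all nine classes. This proves (\ref{eq:a}). The linear part is
\[
3q(N-\kappa)\sum_{r\le\kappa}\xi_r(t)+3q\kappa\sum_{r>\kappa}\xi'_r(t).
\]
Here $\xi_r(t)$ is the sum of $h_1(X_i^*,t)$ over the indices of colour $c$ in $B_r$, and $\xi'_r(t)$ is defined in the same way from $h_2$ and $c'$. Let $L_k(t)$ be the sum of the nine linear parts.

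Let $\phi$ be either $h_l(\cdot,t)+U(t)$ or the increment of this function from $-w$ to $w$. Then $0\le\phi\le1$. Write $y=E\phi(X_0)$, so that $y=x$ in the second case. By (A2), $|\Cov\{\phi(X_0),\phi(X_j)\}|\le\min(y,4\theta_{\lfloor j/3\rfloor})$ for $j\ge3$. Also $E\{\phi(X_0)-\phi(X_0^q)\}^2\le2\min(y,\delta_q)$. Consequently
\begin{equation}\label{eq:var}
\mathrm{Var}\sum_{i=1}^{3q}\phi(X_i^q)\le Cqv(y)+Cq^2\min(y,\delta_q)\le Cqv(y).
\end{equation}

If $k\le m$, the first sum in the linear part has at most $m/q$ terms and a prefactor at most $n$. The second has at most $n/q$ terms and a prefactor at most $m$. If $n-k\le m$ the roles are exchanged, up to constants. Note that $mn^{1/2}\le nm^{1/2}$. Doob's inequality and (\ref{eq:var}) now give (\ref{eq:b}). For (\ref{eq:c}), apply Lemma \ref{lem:mon}(i) to the uncentred increments, separately for $t\ge0$ and $t\le0$. By (\ref{eq:var}), their envelope has second moment at most $Cqv(x)+9q^2x^2$.
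\end{proof}

\section*{Appendix 2: proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:transfer}]
Put $\varepsilon=d_n/n$ and fix $\delta>0$. First let $\bar k\ge\delta n$, and take $I=\{1,\dots,k\}$ and $J=\{k+1,\dots,n\}$. Then
\[
g_I=\frac nk\,\frac{S_k}{d_n},\qquad g_J=\frac n{n-k}\,\frac{S_n-S_k}{d_n}.
\]
The range of the limit process lies in a fixed compact set with probability as close to one as we wish. Hence Lemma \ref{lem:exp} applies to the family of these sets $I$ and $J$. Put $m_k=\int(g_I-g_J)$, so that $\max_k|m_k|=O_P(1)$. Apply the lemma to $s$ in an arbitrarily large and fine finite grid. Since $U_{IJ}$ is monotone, we obtain $\hat\Delta_k/\varepsilon=m_k/u_0+o_P(1)$ uniformly in $k$, also when $u_0=\infty$. Because
\[
\frac{k(n-k)}n\,\varepsilon m_k=\frac kn\sum_{i\le n}V_i-\sum_{i\le k}V_i=\int_0^1\Big(S_k-\frac knS_n\Big),
\]
this proves the claim for $\bar k\ge\delta n$.

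Now let $\bar k<\delta n$. By Lemma \ref{lem:edge}, both terms in the theorem are bounded by
\[
C_n\Big(\frac{n-k}n\|S_k\|_1+\frac kn\|S_n-S_k\|_1\Big),
\]
where $C_n=O_P(1)$ does not depend on $k$ or $\delta$. The limit process is continuous at $0$ and $1$. So the maximum of this bound over $\bar k<\delta n$, divided by $d_n$, tends to zero in probability as $n\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:HL}]
Let $F$ be continuous. Apply Lemma \ref{lem:ip} with Lebesgue measure and $Y_i(x)=1\{V_i\le x\}-x$. Since $\int_0^1|1\{v\le x\}-1\{v'\le x\}|\,dx=|v-v'|$, we have $e_j\le\gamma_j$. Thus Theorem \ref{th:transfer} applies with $d_n=n^{1/2}$. Taking $\varphi=1$ in Lemma \ref{lem:ip} shows that the cumulative sum process of the $V_i$, divided by $n^{1/2}$, converges to $\sigma W^{(0)}$. The claim follows.

Suppose that $F$ has an atom, so that $u_0=\infty$. Almost surely $X_0=F^{-1}(V_0)$ is a function of $(Z_i)$, so $(X_i)$ is ergodic. For independent copies, $P(X<Y)=P(X>Y)<1/2$. Apply the Glivenko--Cantelli theorem forwards from time $1$ and backwards from time $n$. For large $k_0$, with probability close to one, the proportions of negative and of positive differences $X_j-X_i$, $i\le k<j$, are both below $1/2$ for all $k$ with $\bar k\ge k_0$. Then $\hat\Delta_k=0$ for these $k$. By Lemma \ref{lem:edge}, the other $k$ contribute $O_P(k_0n^{-1/2})$. Hence $M_n\to0$ in probability.
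\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first treat $\hat\sigma_n$. Let $G$ be the empirical distribution function of $V_1,\dots,V_n$. By Lemma \ref{lem:lip},
\[
\frac1n\sum_j|F_n(X_j)-V_j|\le\int_0^1|G^{-1}(y)-y|\,dy+w^+(G,G)-\tfrac12\le\frac{9\|S_n\|_1}n.
\]
So replacing $F_n(X_j)$ by $V_j$ changes $\hat\sigma_n$ by $O_P\{(l/n)^{1/2}\}$. The variables $\zeta_i=l^{-1/2}|\sum_{j=i+1}^{i+l}(V_j-\frac12)|$ are bounded in $L^2$. For fixed $N$, Lemma \ref{lem:ip} shows that $\zeta_0,\zeta_l,\dots,\zeta_{(N-1)l}$ converge to independent copies of $\sigma|N(0,1)|$. Their mean is therefore within $\sigma N^{-1/2}+o(1)$ of $\sigma(2/\pi)^{1/2}$ in $L^1$. Up to $O(Nl/n)$ in $L^1$, the mean of all the $\zeta_i$ is an average of shifted copies of this mean. Hence $\hat\sigma_n\to\sigma$ in probability.

Let $U^{(k)}(t)=n^{-2}\sum_{i,j}1\{X_j^{(k)}-X_i^{(k)}\le t\}$, with $U^{(0)}$ based on the original data. Integration by parts gives
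\[
\frac{n-1}n\hat u_k+\frac{K(0)}{nb}=-\int K'(s)\frac{U^{(k)}(sb)-1/2}b\,ds.
\]
Apply Lemma \ref{lem:exp} with $\varepsilon=b$ and $I=J=\{1,\dots,n\}$; here $\|g_I\|_1\to0$ in probability. It gives $\{U^{(0)}(sb)-1/2\}/b\to su_0$, locally uniformly in $s$ by monotonicity. For $\bar k\ge\delta n$ we have $\hat\Delta_k=O_P(n^{-1/2})=o_P(b)$ uniformly, so the same holds for $U^{(k)}$. Thus $\hat u_k\to u_0$ uniformly in these $k$.

Let $K$ vanish outside $[-R,R]$, and cut the line into cells of length $Rb$. For any $k$, let $N'_c$ and $N''_c$ count the $X_i^{(k)}$ in cell $c$ with $i\le k$ and $i>k$, respectively. The number of pairs of corrected data at distance at most $Rb$ is at most
\[
3\sum_c(N'_c+N''_c)^2\le6\sum_c\{(N'_c)^2+(N''_c)^2\}\le6\,\#\{(i,j):|X_i-X_j|\le Rb\}=O_P(n^2b).
\]
So $\max_k|\hat u_k|=O_P(1)$. The range $\bar k<\delta n$ is then negligible as in the proof of Theorem \ref{th:transfer}.
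\end{proof}

\begin{proof}[Proof of Theorems \ref{th:fclt} and \ref{th:bahadur}]
\emph{Step 1: localization.} Lemma \ref{lem:block} with $q=\lceil m^{1/2}\rceil$ gives $E\max_{\bar k\le m}|A_k(t)|\le Cnm^{1/2}$ for $t\in\mathcal N$. Choose $c>0$ such that $[-c,c]\subset\mathcal N$ and $u|t|/2\le|U(t)-p|\le2u|t|$ for $|t|\le c$. From now on $m\le n$ runs over powers of two, and $\mathcal K_m=\{k:m/2<\bar k\le m\}$. On $\mathcal K_m$ we have $nm/4\le k(n-k)\le nm$. If $0<w\le c$ and $|A_k(\pm w)|<unmw/8$, then $U_k(-w)<p<U_k(w)$. Therefore
\begin{equation}\label{eq:loc}
P\Big(\max_{k\in\mathcal K_m}|Q_k|>w\Big)\le\frac C{wm^{1/2}}.
\end{equation}
Taking $w=c$, summing over large $m$ and using (A3) for the rest, we get $\max_k|Q_k|=O_P(1)$.

Let $q$ be an integer with $n^{1/4}\le q\le n^{1/2}$. Fix $\Lambda\ge1$ and put $w_m=\Lambda n^{1/6}m^{-2/3}$. Let $m_0$ be the smallest power of two with $m_0\ge q$ and $2w_{m_0}\le c$. Then $m_0\le C_\Lambda q$, so the indices with $\bar k\le m_0$ contribute $O_P(q/n)$ to $R_n$. By (\ref{eq:loc}), the event
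\[
\Omega_\Lambda=\{|Q_k|\le w_m\text{ for all }m>m_0\text{ and }k\in\mathcal K_m\}
\]
has probability at least $1-C\Lambda^{-1}\sum_m(m/n)^{1/6}\ge1-C/\Lambda$.

\emph{Step 2: discretization.} Let $\nu=\lceil n^{1/2}/q\rceil$ and $\T_m=\{iw_m/\nu:i\in\Z,\ |i|\le2\nu\}$. Put $\omega(x)=\sup_{|t|\le x}|U(t)-p-ut|$. On $\Omega_\Lambda$, for $m>m_0$ and $k\in\mathcal K_m$, there are $t_-<Q_k<t_+$ in $\T_m$ with $t_+-t_-\le2w_m/\nu$. The inequalities $U_k(t_-)<p\le U_k(t_+)$ give
\[
|uk(n-k)Q_k+A_k(0)|\le nm\Big\{\frac{2uw_m}\nu+\omega(2w_m)\Big\}+\max_{t\in\T_m}|A_k(t)-A_k(0)|,
\]
and $mw_m/\nu\le\Lambda q$.

Apply Lemma \ref{lem:block} with this $q$ and $\T=\bigcup_{m>m_0}\T_m$. The last term, maximized over $k$ and $m$, is at most
\[
2\max_kG_k+\sum_{m>m_0}\Big\{2\sum_{t\in\T_m}\max_{\bar k\le m}e_k(t)+\max_{\bar k\le m}\max_{t\in\T_m}|L_k(t)-L_k(0)|\Big\}.
\]
By (\ref{eq:a}), the terms with $G_k$ and $e_k$ have total expectation at most $Cn(q+n\beta_q+\nu n\delta_q)$. For the others we use (\ref{eq:c}) with $x\le Cw_m$. Since $v$ is concave and $w_m\ge n^{-1/2}$,
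\[
mv(Cw_m)\le C\Lambda(m/n)^{1/3}\,nv(n^{-1/2}),\qquad mqw_m^2=\Lambda^2q(n/m)^{1/3}.
\]
Summed over $q\le m\le n$, the square roots of these expressions are at most $C_\Lambda\{nv(n^{-1/2})\}^{1/2}$ and $C_\Lambda q^{1/3}n^{1/6}\le C_\Lambda q$. Altogether, on $\Omega_\Lambda$,
\begin{equation}\label{eq:master}
nR_n\le O_P\Big[q+n\beta_q+\frac{n^{3/2}\delta_q}q+\{nv(n^{-1/2})\}^{1/2}\Big]+C\max_{m>m_0}m\,\omega(2w_m).
\end{equation}

\emph{Step 3: Theorem \ref{th:bahadur}.} Take $q=\lceil n^{(\beta+1)/(4\beta)}\rceil$. We have $v(x)=O(x^{1-1/\beta})$, so $nv(n^{-1/2})=O(q^2)$. Next, $n\beta_q=O(q)$ because $(\beta+1)^2\ge4\beta$. Also $n^{3/2}\delta_q=O(q^2)$: for $\beta\ge2$ this amounts to $(\beta-1)(\beta-2)\ge0$, and for $\beta<2$ to $n^{3/2}\le n^{1+1/\beta}$. Finally, $m\,\omega(2w_m)\le Cmw_m^{3/2}=C\Lambda^{3/2}n^{1/4}$. As $\Lambda$ is arbitrary, $R_n=O_P(q/n)$.

\emph{Step 4: Theorem \ref{th:fclt}.} Since $j\theta_j\to0$, we can choose $q=o(n^{1/2})$ with $n\theta_q/q\to0$. The bracket in (\ref{eq:master}) is then $o(n^{1/2})$. So is the last term, because $mw_m=\Lambda n^{1/2}(m/n)^{1/3}$, $\omega(x)\le Cx$ on $[0,c]$, and $\omega(x)=o(x)$ as $x\to0$. Hence $R_n=o_P(n^{-1/2})$.

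The kernel $\tilde h(x,y,t)=U(t)+\{h_1(x,t)+h_2(y,t)\}/2$ also satisfies (A2). With the same couplings, its linear part in Lemma \ref{lem:block} is $L_k/2$. Applying (\ref{eq:a}) to $h$ and to $\tilde h$ gives, uniformly in $k$,
\[
A_k(0)=(n-k)\sum_{i\le k}h_1(X_i,0)+k\sum_{j>k}h_2(X_j,0)+o_P(n^{3/2}).
\]
Lemma \ref{lem:ip}, with a two-point measure $\mu$ and $e_j\le\delta_j$, gives the joint invariance principle for the two sums. The limit is symmetric in distribution. Replacing $k(n-k)/n^2$ by $\lambda(1-\lambda)$ costs $O_P(n^{-1/2})$, because $\max_k|Q_k|=O_P(1)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:ass}(ii)]
Adjoin independent uniform variables to the $Z_i$, which leaves $\beta_j$ unchanged. Use them to draw $X_i^q$ from the conditional law of $X_i$ given the original $Z_{i-q},\dots,Z_{i+q}$. Then $X_i^q$ is distributed as $X_0$, and $E|X_i-X_i^q|\le2a_q$. The Lipschitz condition bounds $E|h(X_i,X_j,t)-h(X_i^q,X_j,t)|$, and the two expectations involving $h_l$, by $L\varepsilon+2a_q/\varepsilon$.

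For $j-i\ge3q$, Berbee's lemma gives a copy $X^*$ of $X_0$, independent of $X_i^q$, with $P(X^*\ne X_j^q)\le\beta_q$. Applying the Lipschitz condition to the independent pair $(X_i^q,X^*)$, we get
\[
E|h(X_i^q,X_j,t)-h(X_i^q,X_j^q,t)|\le L\varepsilon+2a_q/\varepsilon+2\beta_q.
\]
Take $\varepsilon=a_q^{1/2}$, or let $\varepsilon\to0$ if $a_q=0$.
\end{proof}

\section*{Appendix 3: the counterexamples}

Parts (i) and (ii) of Theorem \ref{th:sharp} use one construction. Let $Z_s=(L_s,\zeta_s,\epsilon_s)$, $s\in\Z$, be independent and identically distributed with independent components. Here $\zeta_s$ is uniform on $(0,1)$, $\epsilon_s$ is a random sign, and $P(L_s=2^r)=\pi_r$ for $r\ge0$, with $\pi_0>0$ and $EL_0<\infty$. Put
\[
s(i)=\min\{s\le i:s+L_s>i\},
\]
and let $X_i$ be a fixed function of $Z_{s(i)}$. The map $s(\cdot)$ is nondecreasing, so its level sets are intervals, of lengths $\ell_s\le L_s$. The event $O_s=\{s'+L_{s'}\le s\text{ for all }s'<s\}$ is independent of $Z_s$ and has probability $\varrho=\prod_{d\ge1}P(L_0\le d)>0$. On $O_s$ we have $\ell_s=L_s$.

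The sequence $(X_i:i\ge j)$ agrees with its version built from $(Z_s:s\ge1)$ alone, unless $s+L_s>j$ for some $s\le0$. This has probability at most $E(L_0;L_0>j)$. The same bound holds for $P\{s(0)<-j\}$. Hence both the coefficients $\beta_j$ of $(X_i)$ and the constants $\gamma_j$ relative to $(Z_s)$ are at most $2E(L_0;L_0>j)$.

\begin{proof}[Proof of Theorem \ref{th:sharp}(i)]
By Cauchy condensation, $\sum\min(c_j,1/j)=\infty$, so we may assume $c_j\le1/j$. Define $2^{r+1}\pi_r=c_{2^r}-c_{2^{r+1}}$ for $r\ge1$. Then $2E(L_0;L_0>j)\le c_j$. Also $EL_0^2=\infty$, since $\sum2^rc_{2^r}=\infty$.

Let $X_i=\zeta_{s(i)}$ and $k=\lfloor n/2\rfloor$, and let $U_k$ be based on $h=1\{y-x\le t\}$. Let $x_s$ and $y_s$ be the proportions of indices with $s(i)=s$ in $\{1,\dots,k\}$ and in $\{k+1,\dots,n\}$. Put $\tau^2=\sum(x_s^2+y_s^2)$. We have $\tau\to0$ in probability, since $P\{s(0)=s(j)\}\to0$. We have $n\tau^2\to\infty$ by the ergodic theorem, since $E\ell_0^2\ge\varrho EL_0^2=\infty$. Only $s=s(k)$ contributes to $\sum x_sy_s$, which is therefore $O_P(n^{-2})$.

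Condition on $(L_s)$. The Hoeffding decomposition gives
\[
U_k(0)-\tfrac12=\sum_s(x_s-y_s)(\zeta_s-\tfrac12)+O_P(\tau^2+n^{-2}).
\]
By Ball (1986), $\sum a_s(\zeta_s-\frac12)$ has a density bounded by $2^{1/2}(\sum a_s^2)^{-1/2}$. Hence
\begin{equation}\label{eq:anti}
P\{|U_k(0)-\tfrac12|\le\eta\tau\}\le C\eta+o(1)\qquad(\eta>0).
\end{equation}
Let $t=Rn^{-1/2}$. If $|\hat\Delta_k|<t$, then $|U_k(0)-\frac12|\le U_k(t)-U_k(-t)$. The right side has conditional mean at most $2t+\sum x_sy_s$, so it is $o_P(\tau)$. By (\ref{eq:anti}), $P(|\hat\Delta_k|<Rn^{-1/2})\to0$ for every $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(ii)]
Take $\pi_r$ proportional to $2^{-r(\beta+1)}$, so that $\beta_j=O(j^{-\beta})$. By stationarity,
\[
p_r:=P(L_{s(0)}=2^r)=E(\ell_0;L_0=2^r)\asymp2^{-r\beta},\qquad P_r:=\sum_{r'>r}p_{r'}\asymp p_r.
\]
If $s(i)=s$ and $L_s=2^r$, put $X_i=\epsilon_s(P_r+p_r\zeta_s)$. Then $X_i$ is uniform on $[-1,1]$. Let $r\to\infty$, and put $k=\lceil p_r^{-2}\rceil$, $n=2k$ and $\rho=k^{(\beta+1)/(4\beta)}$. Then
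\[
k\pi_r\to\infty,\qquad\rho^2\asymp4^rk\pi_r,\qquad2^r=o(\rho),\qquad\rho/k=o(p_r).
\]
Here $Q_k$ is the median of $X_1,\dots,X_k$. By Theorem \ref{th:fclt}, $k^{1/2}Q_k$ has a normal limit. Its variance is positive because the signs $\epsilon_{s(i)}$ have nonnegative covariances. So $Q_k$ lies in $I_r=P_r+p_r[1/4,3/4]$ with probability bounded away from zero.

Let $\mathcal H$ be generated by all the variables except those $\zeta_s$ for which $L_s=2^r$. Then $z=1-2U_k(0)$ is $\mathcal H$-measurable. Suppose that $R_n=o_P(\rho/k)$, so that $Q_k=z+o_P(\rho/k)$. Let $z'$ be the point of $I_r$ nearest to $z$. For some $\eta_r\to0$, the points $x_\pm=z'\pm\eta_r\rho/k$ lie in $P_r+p_r[1/8,7/8]$, and $P(x_-<Q_k<x_+)$ stays away from zero.

Put $N(x)=\#\{i\le k:X_i\le x\}$. Conditioning on $\mathcal H$ gives $E\{N(x_+)-N(x_-)\}=\eta_r\rho$. On the event $x_-<Q_k<x_+$ we have $N(x_-)<k/2\le N(x_+)$. Thus $N(x_-)$ is within $o(\rho)$ of $k/2$ with probability bounded away from zero.

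Given $\mathcal H$, however, $N(x_-)$ is a constant plus a sum of independent variables bounded by $2^r$. Its conditional variance is at least $(7/64)4^rN^*$, where $N^*$ counts the $s\in[1,k-2^r]$ for which $O_s$ occurs, $L_s=2^r$ and $\epsilon_s=1$. The difference $N^*-(\pi_r/2)\sum_{s=1}^{k-2^r}1_{O_s}$ is a sum of martingale differences with variance at most $k\pi_r$. By the ergodic theorem, $N^*/(k\pi_r)\to\varrho/2$ in probability. So the conditional variance is at least a constant times $\rho^2$, with probability tending to one. As $2^r=o(\rho)$, the Berry--Esseen theorem shows that $N(x_-)$ falls in a given interval of length $o(\rho)$ with probability tending to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(iii)]
Let the coordinates of $X_i=(X_{i1},X_{i2},\dots)$ be independent standard Gaussian first order autoregressions with parameter $1/2$. Each has maximal correlation $2^{-j}$ at lag $j$. By the Cs\'aki--Fischer theorem (Bradley, 2007, Chapter 6), so does $(X_i)$. Thus $\alpha_j\le2^{-j}$. Take $p=1/2$ and $h=1\{g\le t\}$ with
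\[
g(x,y)=x_1+1\Big\{\limsup_{N\to\infty}N^{-1}\sum_{m\le N}x_my_m>0\Big\}.
\]
Under the product law the indicator vanishes almost surely, so $U=\Phi$ and $t_p=0$. For every pair $(X_i,X_j)$ it equals one almost surely. Hence $Q_k$ is one plus the median of $X_{11},\dots,X_{k1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(iv)]
Choose an irrational $\vartheta$ with $|\vartheta-a/q|\le e^{-2q}$ for infinitely many reduced fractions $a/q$. Let $X_i=\epsilon_i\,\mathrm{frac}(Y+i\vartheta)$, with $Y$ uniform on $(0,1)$ and independent random signs $\epsilon_i$. This process is ergodic and has a uniform marginal distribution on $[-1,1]$. The variables $F(X_i)-1/2=X_i/2$ are martingale differences, so they satisfy the invariance principle with $\sigma^2=1/12$.

Let $n=\lfloor e^q\rfloor$ and $X'_i=\epsilon_i\,\mathrm{frac}(Y+ia/q)$. With probability tending to one, $|X_i-X'_i|\le1/n$ for all $i\le n$. The $X'_i$ take $2q$ values. By Hoeffding's inequality, with probability tending to one, each value has relative frequency $1/(2q)+O(n^{-1/10})$ in both samples, for all $k$ with $\bar k\ge n^{1/4}$. The proportions of positive and of negative differences $X'_j-X'_i$ are then both $1/2-1/(4q)+o(1/q)$. So their median is zero, and $|\hat\Delta_k|\le2/n$. For the remaining $k$ we have $|\hat\Delta_k|\le2$. Hence $M_n=O_P(n^{-1/4})$ along this subsequence.
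\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aaronson, J., Burton, R., Dehling, H., Gilat, D., Hill, T. \& Weiss, B. (1996). Strong laws for L- and U-statistics. \emph{Trans. Amer. Math. Soc.} 348, 2845--2866.
\item Arcones, M. A. \& Yu, B. (1994). Central limit theorems for empirical and U-processes of stationary mixing sequences. \emph{J. Theoret. Probab.} 7, 47--71.
\item Ball, K. (1986). Cube slicing in $\R^n$. \emph{Proc. Amer. Math. Soc.} 97, 465--473.
\item Beare, B. K. \& Kaji, T. (2025). A necessary and sufficient condition for convergence in distribution of the quantile process in $L^1(0,1)$. arXiv:2502.01254.
\item Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum.
\item Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.
\item Bradley, R. C. (2007). \emph{Introduction to Strong Mixing Conditions}, Vol.~1. Kendrick Press.
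\item Dedecker, J. \& Merlev\`ede, F. (2017). Behavior of the Wasserstein distance between the empirical and the marginal distributions of stationary $\alpha$-dependent sequences. \emph{Bernoulli} 23, 2083--2127.
\item Dehling, H. \& Fried, R. (2012). Asymptotic distribution of two-sample empirical U-quantiles with applications to robust tests for shifts in location. \emph{J. Multivariate Anal.} 105, 124--140.
\item Dehling, H., Fried, R. \& Wendler, M. (2020). A robust method for shift detection in time series. \emph{Biometrika} 107, 647--660. arXiv:1506.03345.
\item Dehling, H., Giraudo, D. \& Sharipov, O. (2021). Convergence of the empirical two-sample U-statistics with $\beta$-mixing data. \emph{Acta Math. Hungar.} 164. arXiv:2006.07624.
\item Dehling, H. \& Taqqu, M. S. (1989). The empirical process of some long-range dependent sequences with an application to U-statistics. \emph{Ann. Statist.} 17, 1767--1783.
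\item de la Pe\~na, V. H. \& Gin\'e, E. (1999). \emph{Decoupling: From Dependence to Independence}. Springer.
\item Doukhan, P., Massart, P. \& Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 63--82.
\item Giraudo, D. (2026). Functional central limit theorems for U-statistics of $\beta$-mixing data. arXiv:2605.30999.
\item Gordin, M. I. (1969). The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} 10, 1174--1176.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} 7, 349--382.
\item Saks, S. (1937). \emph{Theory of the Integral}, 2nd ed. Monografie Matematyczne.
\item Vogel, D. \& Wendler, M. (2017). Studentized U-quantile processes under dependence with applications to change-point analysis. \emph{Bernoulli} 23, 3114--3144.
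\item Wendler, M. (2011). Bahadur representation for U-quantiles of dependent data. \emph{J. Multivariate Anal.} 102, 1064--1079.
\end{list}

\end{document}
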